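\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fnorm}[1]{\|#1\|_{\mathrm F}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Optimality of Spectral Clustering\\ in the Gaussian Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"offler, Zhang and Zhou proved that spectral clustering attains the minimax misclustering rate in the isotropic Gaussian Mixture Model, with no assumption on spectral gaps. We give a short proof of their theorem that needs neither perturbation bounds for singular vectors nor a leave-one-out argument. It rests on one symmetry: the leading singular subspace of the data matrix $X$ depends only on $XX^T$, so it does not move when the columns of $X$ are mixed by a rotation. The proof also lowers the power of the number of clusters in the separation condition from $10.5$ to $1$.
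\end{abstract}

\section{Introduction}

Spectral clustering groups high-dimensional observations in two steps. It projects them onto a few leading singular vectors of the data matrix, and then runs $k$-means on the projections. For mixtures of spherical Gaussians its analysis goes back to Vempala and Wang \cite{VW}, who obtained exact recovery under strong separation. Under weaker separation, an elementary argument bounds the fraction of misclustered points by a negative power of $\Delta$, the smallest distance between two centers \cite{KV,KK}. The minimax rate is exponentially small in $\Delta^2$, and Lu and Zhou \cite{LZ} reached it by following the spectral step with Lloyd's iterations. L\"offler, Zhang and Zhou \cite{LZZ} discovered that these iterations can be omitted.

\begin{theorem}[Informal version of the main theorem of \cite{LZZ}]
Consider $n$ observations from an isotropic Gaussian mixture in $\R^p$ with a fixed number of clusters of comparable sizes. If $p=O(n)$ and $\Delta\to\infty$, then with probability tending to one, spectral clustering mislabels at most a fraction $\exp(-(1-o(1))\Delta^2/8)$ of the observations.
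\end{theorem}

The theorem assumes nothing about the singular values of the signal matrix. Individual empirical singular vectors may therefore be unstable, and some may be pure noise. The proof in \cite{LZZ} cuts the spectrum at a large gap and sorts the singular values above the cut into blocks. It expands the spectral projector of each block by contour integration, and controls the remainders by Gaussian isoperimetry, extending \cite{KL,KX}. The singular vectors below the cut get a separate argument. The shortest earlier proof known to us is due to Zhang and Zhou \cite{ZZ}, who also weaken the separation condition. It is built on a new leave-one-out perturbation inequality for singular subspaces, which itself needs a gap at the index where it is applied. Related analyses \cite{AFW,Wang} place conditions on the spectrum of the signal.

In this paper we prove the theorem at full strength without looking at the spectrum of the signal. Let $W$ be the span of the true centers and the $k$ leading empirical left singular vectors. If an observation is misclustered, then its noise has a component of length almost $\Delta/2$ towards a wrong center, or its noise has a very large projection onto $W$. The first event concerns a fixed direction, so a one-dimensional Gaussian tail gives the constant $1/8$. For the second event a crude bound suffices. We obtain it by mixing the columns of the data matrix with a random rotation that fixes the signal. This leaves $W$ where it is, and spreads the noise of one observation over $n-k$ dimensions.

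The ingredients have precedents. Our bound on the estimated centers is the standard one \cite{KV,KK}, in the form of \cite[Lemma 4.2]{LZZ}. Comparison with a classifier that knows the centers is familiar from \cite{LZ}. Rotation invariance was used to describe individual empirical singular vectors by Paul \cite{Paul} and by Lebeau, Chatelain and Couillet \cite{LCC}. It also appears in \cite[Lemma 4.4]{LZZ}, where it handles the singular vectors below the cut and shows that the perturbation remainders are centered. Our contribution is to apply this invariance once, to the whole subspace $W$, and to observe that it then replaces all of the perturbation theory.

\paragraph{Organization}
Section \ref{sec:main} states the results and Section \ref{sec:disc} comments on their scope. Section \ref{sec:proof} derives the main theorem from two lemmas, which are proved in Appendix \ref{apx:lemmas}. Appendix \ref{apx:eps} treats approximate $k$-means. No result of \cite{LZZ} or \cite{ZZ} is used.

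\paragraph{Notation}
We write $\norm{\cdot}$ for the Euclidean norm and the operator norm, and $\fnorm{\cdot}$ for the Frobenius norm. We let $[n]=\{1,\dots,n\}$ and denote the standard basis of $\R^n$ by $e_1,\dots,e_n$. The symbol $\overset{d}{=}$ means equality in distribution.

\section{Main Results}\label{sec:main}

\subsection{Gaussian Mixture Model}

Let $2\le k<n$. Fix distinct centers $\theta_1^*,\dots,\theta_k^*\in\R^p$ and labels $z^*\in[k]^n$ that take every value in $[k]$. We observe the matrix $X=(X_1,\dots,X_n)$ with columns
\[
X_i=\theta^*_{z_i^*}+\epsilon_i,\qquad \epsilon_1,\dots,\epsilon_n\ \text{independent}\ \mathcal N(0,I_p).
\]
Let $m$ be the size of the smallest cluster. As in \cite{LZZ}, put
\[
\Delta=\min_{a\ne b}\norm{\theta_a^*-\theta_b^*},\qquad
\beta=\frac{km}{n}\le 1,\qquad
\ell(z,z^*)=\min_{\phi}\frac1n\,\bigl|\{i:\phi(z_i)\ne z_i^*\}\bigr|,
\]
where $\phi$ ranges over the permutations of $[k]$.

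\subsection{Spectral Clustering}

The procedure is Algorithm 1 of \cite{LZZ}.
\begin{enumerate}
\item Let $\hat U$ be the matrix whose columns are the $\min\{k,p\}$ leading left singular vectors of $X$.
\item Return the labels $\hat z$ of any minimizer $(\hat z,\hat c_1,\dots,\hat c_k)$ of
\begin{equation}\label{eq:kmeans}
\sum_{i=1}^n\norm{\hat U^TX_i-c_{z_i}}^2,\qquad z\in[k]^n,\quad c_1,\dots,c_k\in\R^{\min\{k,p\}}.
\end{equation}
\end{enumerate}
A minimizer necessarily assigns each point to a nearest center:
\begin{equation}\label{eq:nearest}
\norm{\hat U^TX_i-\hat c_{\hat z_i}}\le\norm{\hat U^TX_i-\hat c_a}\qquad\text{for all } i\in[n],\ a\in[k].
\end{equation}

\subsection{Optimality}

\begin{theorem}\label{thm:main}
Let
\[
\psi=\frac{\Delta}{k\,\beta^{-1/2}\,(1+\frac pn)\,\bigl(\frac{n}{n-k}\bigr)^{1/2}}.
\]
With probability at least $1-e^{-\Delta}-e^{-(n+p)}$,
\begin{equation}\label{eq:main}
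\ell(\hat z,z^*)\le\exp\Bigl(-\Bigl(1-\frac{400}{\psi}\Bigr)\frac{\Delta^2}{8}\Bigr).
\end{equation}
\end{theorem}

This contains the main theorem of \cite{LZZ} (Theorem 2.1 there). That theorem assumes that $\psi_0:=k^{-9.5}\psi\to\infty$, and it concludes that
\[
\ell(\hat z,z^*)\le\exp\Bigl(-\bigl(1-\psi_0^{-0.1}\bigr)\frac{\Delta^2}{8}\Bigr)
\]
with probability at least $1-e^{-\Delta}-3nk\,e^{-0.08(n-k)}$. Since $k^{9.5}\ge2^{9.5}>400$, we have $400/\psi\le\psi_0^{-1}\le\psi_0^{-0.1}$ as soon as $\psi_0\ge1$. Also $e^{-(n+p)}\le3nk\,e^{-0.08(n-k)}$. Hence both the error bound and its probability follow from Theorem \ref{thm:main}.

When $\psi\to\infty$, the exponent in \eqref{eq:main} agrees to first order with that of the minimax lower bound of \cite{LZ}. If in addition $\liminf\Delta^2/(8\log n)>1$, the bound is eventually below $1/n$, and recovery is exact.

\subsection{$(1+\varepsilon)$-solutions to $k$-means}

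Exact minimization of \eqref{eq:kmeans} is not needed.

\begin{theorem}\label{thm:eps}
Let $\varepsilon\ge0$. Suppose that $(\hat z,\hat c_1,\dots,\hat c_k)$ satisfies \eqref{eq:nearest} and that its objective \eqref{eq:kmeans} is at most $1+\varepsilon$ times the minimum. Then Theorem \ref{thm:main} holds with $\psi/\sqrt{1+\varepsilon}$ in place of $\psi$.
\end{theorem}

Algorithm 2 of \cite{LZZ} applies one Lloyd step to a $(1+\varepsilon)$-solution. This step does not increase the objective, and it enforces \eqref{eq:nearest}. So Theorem \ref{thm:eps} contains \cite[Theorem 2.2]{LZZ}, by the comparison made above.

\section{Discussion}\label{sec:disc}

\subsection{Unknown Covariance Matrix}

Both theorems remain true if the $\epsilon_i$ are independent $\mathcal N(0,\Sigma)$ with an unknown positive definite $\Sigma$ satisfying $\norm{\Sigma}\le1$. This case is beyond the technique of \cite{LZZ}; see Section 3.1 there. The noise matrix is now $E=\Sigma^{1/2}G$, with $G$ standard Gaussian. It retains the four properties that our proof uses: it has a density; it satisfies \eqref{eq:F}, because $\norm E\le\norm G$; its law is invariant under multiplication on the right by an orthogonal matrix; and $\iprod{\epsilon_i}{u}$ is a centered Gaussian of variance at most one for each fixed unit vector $u$. We do not claim that the rate is optimal when $\Sigma\ne I_p$.

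\subsection{Limits of the Method}

For fixed $k$ and $\beta$, the condition $\psi\to\infty$ requires $p=o(n\Delta)$, exactly as in \cite{LZZ}. We have not relaxed this. The proof also relies on rotation invariance, so it does not cover general sub-Gaussian noise, for which we refer to \cite{AFW,ZZ}.

\section{Proof of Main Results}\label{sec:proof}

\subsection{Population and Empirical Quantities}

Write $X=P+E$, where $P=\E X$ has rank at most $k$ and $E=(\epsilon_1,\dots,\epsilon_n)$. Define
\[
\hat\Pi=\hat U\hat U^T,\qquad
\hat\theta_a=\hat U\hat c_a,\qquad
W=\operatorname{range}(\hat U)+\operatorname{span}\{\theta_1^*,\dots,\theta_k^*\}.
\]
Let $\Pi_W$ be the orthogonal projection onto $W$, and note that $\dim W\le2k$.

We use one fact from random matrix theory \cite[Theorem II.13]{DS}: a $p\times n$ matrix $E$ of independent standard Gaussians satisfies $\p(\norm E>\sqrt n+\sqrt p+t)\le e^{-t^2/2}$ for all $t>0$. Taking $t=\sqrt{2(n+p)}$ gives
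\begin{equation}\label{eq:F}
\p(\norm E>L)\le e^{-(n+p)},\qquad L:=3\sqrt{n+p}.
\end{equation}

\subsection{Key Lemmas}

The first lemma is deterministic and locates the estimated centers.

\begin{lemma}\label{lem:centers}
Put $\delta=4L\sqrt{k/m}$. If $\norm E\le L$ and $2\delta<\Delta$, then the estimated clusters can be relabeled so that $\norm{\hat\theta_a-\theta_a^*}\le\delta$ for all $a\in[k]$.
\end{lemma}

The second lemma says that $W$, although it depends on all the data, captures little of any single noise vector.

\begin{lemma}\label{lem:rotation}
For every $i\in[n]$ and $t>0$,
\[
\p\Bigl(\norm{\Pi_W\epsilon_i}>\norm E\Bigl(\frac1{\sqrt m}+\frac t{\sqrt{n-k}}\Bigr)\Bigr)\le2^ke^{-t^2/4}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:thmproof}

We may assume $\psi>400$, since otherwise the right side of \eqref{eq:main} is at least one. Let $\kappa=L/\sqrt{n-k}$. The definitions give
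\begin{equation}\label{eq:numbers}
\kappa\ge3,\qquad \delta\kappa=\frac{36\Delta}{\psi},\qquad \Delta\ge k\psi,
\end{equation}
and in particular $2\delta<\Delta$. For $i\in[n]$ and $b\ne z_i^*$, define the events
\begin{align*}
A_{i,b}&=\Bigl\{\Bigl\langle\epsilon_i,\frac{\theta_b^*-\theta^*_{z_i^*}}{\norm{\theta_b^*-\theta^*_{z_i^*}}}\Bigr\rangle\ge\Bigl(1-\frac{192}{\psi}\Bigr)\frac\Delta2\Bigr\},\\
B_i&=\Bigl\{\norm{\Pi_W\epsilon_i}>\norm E\Bigl(\frac1{\sqrt m}+\frac\Delta{\sqrt{n-k}}\Bigr)\Bigr\}.
\end{align*}
Let $N$ be the number of these events that occur.

\subsubsection{Decomposing $\ell(\hat z,z^*)$}

We show that $n\ell(\hat z,z^*)\le N$ whenever $\norm E\le L$. Relabel as in Lemma \ref{lem:centers}, and suppose that $z_i^*=a$ and $\hat z_i=b\ne a$. It suffices to show that $A_{i,b}$ or $B_i$ occurs. Put
\[
d=\theta_b^*-\theta_a^*,\qquad \xi=\Pi_W\epsilon_i,\qquad y=\Pi_WX_i=\theta_a^*+\xi.
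\]
Since $\hat U^Ty=\hat U^TX_i$, Pythagoras' theorem gives
\[
\norm{y-\hat\theta_j}^2=\norm{\hat U^TX_i-\hat c_j}^2+\norm{y-\hat\Pi y}^2,\qquad j\in[k].
\]
So \eqref{eq:nearest} implies $\norm{y-\hat\theta_b}\le\norm{y-\hat\theta_a}$. Replacing the two estimated centers by the true ones, we get $\norm{\xi-d}\le\norm\xi+2\delta$. We square this and use $\iprod\xi d=\iprod{\epsilon_i}d$, which holds because $d\in W$, to obtain
\begin{equation}\label{eq:key}
2\iprod{\epsilon_i}d\ge\norm d^2-4\delta(\norm\xi+\delta).
\end{equation}
If $B_i$ does not occur, then $\norm\xi\le L/\sqrt m+\kappa\Delta\le\delta+\kappa\Delta$. By \eqref{eq:numbers},
\[
4\delta(\norm\xi+\delta)\le4\delta(1+\kappa)\Delta\le\frac{16}{3}\,\delta\kappa\Delta=\frac{192}{\psi}\Delta^2\le\frac{192}{\psi}\norm d^2.
\]
Inserting this in \eqref{eq:key} and dividing by $2\norm d$ shows that $A_{i,b}$ occurs.

\subsubsection{Obtaining the Final Result}

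The inner product in $A_{i,b}$ is a standard Gaussian variable, so
\[
\p(A_{i,b})\le\exp\Bigl(-\Bigl(1-\frac{192}\psi\Bigr)^2\frac{\Delta^2}8\Bigr)\le q:=\exp\Bigl(-\Bigl(1-\frac{384}\psi\Bigr)\frac{\Delta^2}8\Bigr).
\]
Lemma \ref{lem:rotation} and $\Delta\ge400k$ give $\p(B_i)\le2^ke^{-\Delta^2/4}\le e^{-\Delta^2/8}\le q$. Hence $\E N\le nkq$. By Markov's inequality and \eqref{eq:F}, with probability at least $1-e^{-\Delta}-e^{-(n+p)}$,
\[
\ell(\hat z,z^*)\le N/n\le ke^{\Delta}q.
\]
Finally, $\Delta\ge k\psi$ gives $ke^\Delta\le e^{2\Delta}\le e^{2\Delta^2/\psi}$, and $e^{2\Delta^2/\psi}q$ is the right side of \eqref{eq:main}. \qed

\appendix

\section{Proofs of Key Lemmas}\label{apx:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:centers}]
Let $\hat\Theta$ be the matrix with columns $\hat\theta_{\hat z_1},\dots,\hat\theta_{\hat z_n}$. The minimum of \eqref{eq:kmeans} equals $\fnorm{\hat\Theta-\hat\Pi X}^2$. Comparing it with the value at $z=z^*$ and $c_a=\hat U^T\theta_a^*$ gives
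\begin{equation}\label{eq:compare}
\fnorm{\hat\Theta-\hat\Pi X}\le\fnorm{\hat\Pi E}\le\sqrt k\,L.
\end{equation}
By the Eckart--Young--Mirsky theorem, $\hat\Pi X$ is a best approximation to $X$ in operator norm among matrices of rank at most $k$. Thus $\norm{(I-\hat\Pi)X}\le\norm{X-P}\le L$. It follows that $(I-\hat\Pi)P$ has operator norm at most $2L$, and its rank is at most $k$. Therefore
\begin{equation}\label{eq:frob}
\fnorm{\hat\Theta-P}\le\fnorm{\hat\Theta-\hat\Pi X}+\fnorm{\hat\Pi E}+\fnorm{(I-\hat\Pi)P}\le4\sqrt k\,L=\sqrt m\,\delta.
\end{equation}
The true cluster $a$ has at least $m$ members, so one of them, say $i$, satisfies $\norm{\hat\theta_{\hat z_i}-\theta_a^*}\le\delta$. Thus every true center lies within $\delta$ of an estimated center. Since $2\delta<\Delta$, no estimated center serves two true centers, and the correspondence is a permutation of $[k]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
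The projection $\hat\Pi$ is almost surely a function of $XX^T$. Indeed, it is the identity if $p\le k$. Otherwise it projects onto the $k$ leading eigenvectors of $XX^T$, and the singular values of $X$ are almost surely distinct because $X$ has a density.

Let $\mathcal V\subset\R^n$ be the $k$-dimensional space of vectors that are constant on each true cluster. Let $O$ be an orthogonal $n\times n$ matrix that fixes every vector of $\mathcal V$. The rows of $P$ lie in $\mathcal V$, so $PO=P$. Replacing $E$ by $EO$ therefore replaces $X$ by $XO$. This changes neither $XX^T$, nor $W$, nor $\norm E$, while $\epsilon_i=Ee_i$ becomes $EOe_i$. Since $EO\overset d=E$, we conclude that
\begin{equation}\label{eq:invariance}
\frac{\Pi_W\epsilon_i}{\norm E}\overset d=MOe_i,\qquad\text{where } M:=\frac{\Pi_WE}{\norm E}.
\end{equation}
This remains true if $O$ is drawn, independently of $E$, from the Haar measure on the group of all such matrices, which is the orthogonal group of $\mathcal V^\perp$.

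The projection $v$ of $e_i$ onto $\mathcal V$ is the indicator of the cluster of $i$ divided by the size of that cluster, so $\norm v\le m^{-1/2}$. We can write $Oe_i=v+s\omega$, where $s=\norm{e_i-v}\le1$ and $\omega$ is uniform on the unit sphere of $\mathcal V^\perp$, independently of $E$. As $\norm M\le1$,
\begin{equation}\label{eq:split}
\norm{MOe_i}\le m^{-1/2}+\norm{M\omega}.
\end{equation}

Now condition on $E$, so that $M$ is a fixed matrix of rank at most $2k$. Take $R^2\sim\chi^2_{n-k}$ independent of everything else, so that $g=R\omega$ is a standard Gaussian vector in $\mathcal V^\perp$. Then $\norm{Mg}^2$ is a sum of at most $2k$ independent $\chi_1^2$ variables with weights in $[0,1]$. Jensen's inequality in $R^2$ and the identity $\E e^{\chi_1^2/4}=\sqrt2$ give
\[
\E\,e^{(n-k)\norm{M\omega}^2/4}\le\E\,e^{R^2\norm{M\omega}^2/4}=\E\,e^{\norm{Mg}^2/4}\le2^k.
\]
By Markov's inequality, $\p(\norm{M\omega}>t/\sqrt{n-k})\le2^ke^{-t^2/4}$. Together with \eqref{eq:invariance} and \eqref{eq:split}, this proves the lemma.
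\end{proof}

\section{Proof of Theorem \ref{thm:eps}}\label{apx:eps}

Minimality was used only in \eqref{eq:nearest}, which is now assumed, and in \eqref{eq:compare}, which now reads $\fnorm{\hat\Theta-\hat\Pi X}\le\sqrt{(1+\varepsilon)k}\,L$. Thus \eqref{eq:frob} and Lemma \ref{lem:centers} hold with $\sqrt{1+\varepsilon}\,\delta$ in place of $\delta$. The relations \eqref{eq:numbers} are preserved if we also replace $\psi$ by $\psi/\sqrt{1+\varepsilon}$, and Lemma \ref{lem:rotation} does not involve the $k$-means step. With these two substitutions, Section \ref{sec:thmproof} applies word for word. \qed

\end{document}
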